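\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\dM}{d_{\mathcal{M}}}
\newcommand{\Mdnm}{\mathcal{M}_d^{n,m}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\dAN}{\dim_{\mathrm{AN}}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

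\title{Asymptotic Dimension of Tame Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a space described by $K$ real parameters, under a distance that is semialgebraic in the parameters or, more generally, definable in $\Ranexp$, has Assouad--Nagata dimension, and hence asymptotic dimension, at most $K$.
The space need not be proper, doubling or separable, and the distance need not be continuous in the parameters.
The points may also carry arbitrary labels, provided that the labels only select the distance from a finite list of formulas.
Every snowflake of such a space therefore embeds bi-Lipschitzly into Hilbert space, one class at finite distance at a time.
The known upper bounds for persistence diagrams, for finite metric spaces, and for multiparameter persistence modules of bounded presentation over any field are special cases.
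As new cases we compute the dimension under the matching distance in any number of parameters, under the Fr\'echet distance and under the Gromov--Wasserstein distances; we bound the dimension of the modules arising from $N$ points of $\R^D$ by $ND$; and we treat, under the matching distance, families of modules that are not finitely presented.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gromov's asymptotic dimension~\cite{Gromov} and its linearly controlled form, the Assouad--Nagata dimension~\cite{LS}, provide embeddings into Hilbert space for spaces that are not doubling.
For several spaces of objects of bounded complexity they have been found to equal the number of real parameters.
The asymptotic dimension is $2n$ for persistence diagrams with at most $n$ points, by Mitra and Virk~\cite{MV}, and $\binom n2$ for metric spaces with at most $n$ points under the Gromov--Hausdorff distance, by Zava~\cite{Zava}.
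Majhi, Mitra and Virk~\cite{MMV} proved that the space $\Mdnm$ of $d$-parameter persistence modules with at most $n$ generators and $m$ relations has both dimensions equal to $d(n+m)$ under the interleaving distance, and also under the matching distance when $d=2$.

Each of these proofs depends on the particular objects and the particular distance.
Counting parameters is no proof by itself: a topological line in Hilbert space can visit all points of arbitrarily large grids of every dimension.
This paper shows that the count is an upper bound whenever the distance is given by a formula.

\subsection*{Results}
\emph{Definable} means definable in the o-minimal structure $\Ranexp$.
This covers every function built from polynomials, $\exp$, $\log$ and analytic functions on compact boxes by composition, case distinctions, and suprema and infima over finitely many real variables.

\begin{theorem*}[Theorem~\ref{thm:main} and Proposition~\ref{prop:equality}]
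Let $\rho$ be a definable pseudometric, possibly with infinite values, on a definable set $X$ of dimension $K$.
Then
\[
  \asdim(X,\rho)\ \le\ \dAN(X,\rho)\ \le\ K .
\]
The second inequality is an equality if $\rho$ is a separable metric, and the first if $(X,\rho)$ has dilations.
The inequalities also hold for any disjoint union of definable sets of dimension at most $K$, provided that the distances between and within these sets are given by finitely many definable functions.
\end{theorem*}

\noindent Consequently $\rho^\alpha$ is bi-Lipschitz to a Hilbert distance on each class at finite distance, for every $0<\alpha<1$ (Corollary~\ref{cor:embed}).
The last clause is what makes the theorem apply to modules over an infinite field: the presentation matrix indexes the sets, and it only decides which of finitely many functions of the grades computes the distance.

\begin{theorem*}[Theorem~\ref{thm:modules}, Corollary~\ref{cor:clouds} and Theorem~\ref{thm:filtrations}]
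The following hold over every field.
\begin{enumerate}
\item For $n\ge1$, $m\ge0$ and every $d\ge2$, both dimensions of $\Mdnm$ under the matching distance equal $d(n+m)$.
\item The modules obtained from $N$ points of $\R^D$ by a definable simplicial filtration, such as the \v Cech or the degree-Rips filtration, form a space of Assouad--Nagata dimension at most $ND$ under the interleaving and the matching distance.
\item The homology modules of a definable family of filtrations with $K$ parameters, finitely presented or not, form a space of Assouad--Nagata dimension at most $K$ under the matching distance.
\end{enumerate}
\end{theorem*}

\noindent So the dimension is controlled by the parameters of the data, which can be far fewer than the grades of a presentation.
Outside persistence, polygonal curves with $n$ vertices in $\R^D$ have dimension $nD$ under the Fr\'echet distance, and metric measure spaces with $n$ points have dimension $\binom n2+n-1$ under the Gromov--Wasserstein distances (Corollary~\ref{cor:shapes}).

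The proof has two stages.
In the first, we move each point a bounded distance onto a coordinate hyperplane, so that only boundedly many hyperplanes are used on any small set (Lemma~\ref{lem:slices}).
Doing this for each coordinate gives covers of bounded multiplicity by sets of bounded complexity.
Volumes of balls may grow exponentially, as in hyperbolic space, and the hyperplane is found by a recursion on logarithmic derivatives that stops because of the valuation inequality.
In the second stage we cut along the Euclidean boundaries of these sets, which have smaller dimension.
The metric may jump across such a boundary, and we show that it does not at scales where the connected components of balls are constant.

Definable metric spaces were studied by Walsberg~\cite{Walsberg}, whose bound on their \emph{topological} dimension by $\dim X$ is the closest general result.
Since the topological dimension is at most the Assouad--Nagata dimension, our theorem strengthens that bound in $\Ranexp$.
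Their Hausdorff dimension can exceed $\dim X$~\cite{MW}.
Hyperbolic spaces and the Heisenberg group with its Kor\'anyi metric are definable examples whose Assouad--Nagata dimension was known through the theory of Lie groups and of sub-Riemannian spaces~\cite{HP,LDR}.

\subsection*{Organization}
Section~\ref{sec:prelim} introduces tame spaces and collects the tools.
Section~\ref{sec:interior} solves a selection problem for monotone functions, Section~\ref{sec:covers} uses it to build covers, and Section~\ref{sec:count} proves the parameter count.
Sections~\ref{sec:modules} and~\ref{sec:shapes} give the applications, and Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definable sets}
The definable sets form the smallest class that contains the semialgebraic sets, the graph of $\exp$ and the graphs of analytic functions restricted to compact boxes, and is closed under Boolean operations, products and coordinate projections.
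Omitting $\exp$ gives the structure $\Ran$.
A \emph{definable family} is the family of fibers of a definable set, and $\dim\emptyset=-1$.

The structure $\Ranexp$ is o-minimal~\cite{DMM}, so we may use the following standard facts~\cite{vdD,DM}.
Definable sets have $C^p$ cell decompositions for every finite $p$, and definable choice holds.
The connected components of the members of a definable family are bounded in number and belong to a definable family.
Definable maps do not raise dimension, and $\dim(\overline P\setminus P)<\dim P$ for nonempty $P$.
By Hardt's theorem, a definable family of sets, or of pairs of sets, is topologically trivial over each piece of a finite definable partition of its parameter set.

Two further facts are used, both only in Lemma~\ref{lem:regular}.
\begin{enumerate}
\item[(E1)] For every definable function there are finitely many compositions of $\exp$, $\log$ and $\Ran$-definable functions such that at each point it agrees with one of them~\cite[Cor.~4.7]{DMM}. Here $\log x=0$ for $x\le0$.
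\item[(E2)] (\emph{Valuation inequality}~\cite[\S3]{DMM}, \cite[\S5]{vdD97}.) Let $F_0\preceq F_1$ be elementary extensions of $\Ran$, with $F_1$ generated over $F_0$ by $l$ elements under definable functions. For any $l+1$ nonzero $x_0,\dots,x_l\in F_1$ there are integers $n_i$, not all zero, with $\prod x_i^{n_i}=cg$, where $c\in F_0$ and $|g|$ lies between two positive real numbers.
\end{enumerate}

\begin{lemma}[Critical values]\label{lem:critical}
Let $(S_{q,t})_{q\in Q,\,t\in\R}$ be a definable family with $S_{q,s}\subseteq S_{q,t}$ for $s\le t$.
There is a definable family of finite sets $E_q\subset\R$, of bounded cardinality, such that $S_{q,s}\hookrightarrow S_{q,t}$ is a homotopy equivalence whenever $[s,t]\cap E_q=\emptyset$.
\end{lemma}

\begin{proof}
Partition $Q\times\R$ by Hardt's theorem, and let $E_q$ consist of the boundary points of the fibers over $q$ of the pieces.
If $[s,t]$ misses $E_q$, then $W=\{(u,y):s\le u\le t,\ y\in S_{q,u}\}$ is a product over $[s,t]$, so the inclusion of the fiber $S_{q,s}$ into $W$ is a homotopy equivalence.
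So is the projection $W\to S_{q,t}$, because raising $u$ to $t$ is a deformation retraction.
The composite is the inclusion.
\end{proof}

\subsection{Tame spaces}
Let $\Lambda$ be an arbitrary set of \emph{labels}.
A subset of $\Lambda^a\times\R^b$ is \emph{tame} if it is a finite union of products of an arbitrary subset of $\Lambda^a$ with a definable subset of $\R^b$.
Equivalently, its fibers over the points of $\Lambda^a$ are definable and only finitely many of them are distinct.
Tame sets are closed under Boolean operations, products and projections along coordinates of either kind.
Hence any set described by a first-order formula in tame sets is tame.

A \emph{tame space} is a tame set $X\subseteq\Lambda\times\R^w$ with a pseudometric $\rho\colon X\times X\to[0,\infty]$ whose graph is tame, the value $\infty$ being coded by $-1$.
A single label gives the definable case.
The \emph{sheets} of $S\subseteq X$ are its fibers over the labels, and for tame $S$ we write $\dim S$ for the largest dimension of a sheet.
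A collection of subsets of $X$ is \emph{uniformly tame} if its members are among the fibers of one tame subset of $(\Lambda^a\times\R^b)\times X$.
The sheets of its members then lie in one definable family.

Balls and diameters refer to $\rho$: we put $B(x,t)=\{y\in X:\rho(x,y)\le t\}$ and $B(A,t)=\bigcup_{x\in A}B(x,t)$.
Connectedness, closures and boundaries refer to the disjoint union of the sheets with their \emph{Euclidean} topologies.
No compatibility between the two structures is assumed.

\subsection{Asymptotic dimension}
An \emph{$r$-chain} is a finite sequence with consecutive distances at most $r$; chains divide a set into \emph{$r$-components}.
Write $A\in\cC_K(r,D)$ if $A$ can be colored with $K+1$ colors so that the ends of every monochromatic $r$-chain in $A$ are within $D$.
For $K=-1$ this means $A=\emptyset$.
Then $\asdim X\le K$ if for every $r>0$ there is $D$ with $X\in\cC_K(r,D)$, and $\dAN X\le K$ if $D=cr$ works for all $r>0$ with one constant $c$~\cite{BD,LS}.
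A family of sets has \emph{$r$-multiplicity} at most $N$ if every set of diameter at most $r$ meets at most $N$ of its members.

The next lemma records, with constants, the union theorem of Bell and Dranishnikov~\cite{BD} and a local-to-global principle of the kind used in~\cite{LS,BuL}.

\begin{lemma}[Unions]\label{lem:unions}
\leavevmode
\begin{enumerate}
\item If $A\in\cC_K(r,D)$ and $A'\in\cC_K(D+2r,D')$, then $A\cup A'\in\cC_K(r,D'+2D+2r)$.
\item If $A\in\cC_K(r+2T,D)$, then $B(A,T)\in\cC_K(r,D+2T)$.
\item For all $c$ and $N$ there is $c'\ge1$ with the following property. If $(Z_\alpha)$ has $R$-multiplicity at most $N$, and $Z_\alpha\in\cC_K(r,cr)$ for all $\alpha$ and all $r>0$, then $\bigcup Z_\alpha\in\cC_K(r,c'r)$ for all $r\le R/c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the coloring of $A'$ on $A'$ and that of $A$ elsewhere.
Successive visits of a monochromatic $r$-chain to $A'$ are within $D+2r$, so the first and last visits are within $D'$, and the ends of the chain are within $D+r$ of these.
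A chain that avoids $A'$ has its ends within $D$.
For (2), give each point the color of a point of $A$ within $T$ of it.

For (3), repeated use of (1) gives $c_1=c_1(c,N)$ such that if at most $N$ sets lie in $\cC_K(r,cr)$ for all $r\le R_0$, then their union lies in $\cC_K(r,c_1r)$ for all $r\le R_0/c_1$.
Put $u=R/(2N)$, and for $x\in\bigcup Z_\alpha$ and $0\le j\le N$ let $\sigma_j(x)$ be the set of $\alpha$ such that $Z_\alpha$ meets $B(x,ju)$.
These sets increase with $j$ and have between $1$ and $N$ elements.
So the sets $A_j=\{x:\sigma_j(x)=\sigma_{j+1}(x)\}$, $0\le j<N$, cover the union.
If $x,y\in A_j$ are within $u$, then $\sigma_j(x)\subseteq\sigma_{j+1}(y)=\sigma_j(y)$, and symmetrically.
Each $u$-component of $A_j$ therefore lies in a union of at most $N$ of the $Z_\alpha$, and $A_j\in\cC_K(r,c_1r)$ for $r\le u$.
Now apply the first observation to $A_0,\dots,A_{N-1}$.
\end{proof}

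\section{Interior values of monotone functions}\label{sec:interior}

We need to pick a value from the range of an increasing function $f$, in such a way that functions differing by small horizontal shifts receive only boundedly many different values.
If $\log f'$ has bounded oscillation, one can round a value of $f$ to a lattice of mesh comparable to $f'$.
Otherwise one must first pick a value of $\log f'$, which is the same problem one level down.
This recursion is modeled on the algorithms for the interior point problem of differential privacy~\cite{BNS,BNSV}.

For a function $f$ on a compact interval $J$ put $f_0=f$ and $f_{i+1}=\log|f_i'|$.
For $j\ge1$ and $\kappa\ge1$, call $f$ \emph{$(j,\kappa)$-regular} on $J$ if $f_0,\dots,f_j$ are defined, $C^1$ and monotone on $J$, with
\[
  |f_i'|\ge1\quad(1\le i<j),\qquad |f_j'|\le\kappa .
\]
Its \emph{type} consists of $j$ and the directions of monotonicity of $f_1,\dots,f_j$; a constant function counts as nondecreasing.
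For $i<j$ the derivative $f_i'$ has constant sign, and $|f_i'|=e^{f_{i+1}}$ is monotone.

In a definable family the recursion stops after boundedly many steps.

\begin{lemma}[Regular intervals]\label{lem:regular}
For every definable family of functions $[0,1]\to\R$ there are $H$, $\kappa$ and $L$ such that each member is constant or $(j,\kappa)$-regular, for some $j\le H$, on more than half of the intervals $[i/L,(i+1)/L]$, $0\le i<L$.
The alternative and the value of $j$ may depend on the interval.
\end{lemma}

\begin{proof}
Write the family as $\phi(q,t)$ with parameter $q$.
Let $p$ bound the number of occurrences of $\exp$ and $\log$ in each of the compositions that (E1) provides for $\phi$, and put $H=p+3$.
For a member $f$ put $D_0=f'$ and $D_{i+1}=D_i'/D_i$, with value $0$ where this is undefined.
Thus $D_i=f_i'$ wherever $f_i$ is defined and differentiable.

Apply cell decomposition with $\kappa$ as an additional parameter.
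It gives $M$, independent of $f$ and $\kappa$, such that after deleting at most $M$ points from $[0,1]$, on each remaining interval $f$ is $C^{H+1}$ and the functions $D_i$ and $|D_i|-\kappa$, $0\le i\le H$, have constant sign.
Put $L=4M+1$.
More than half of the $L$ intervals contain no deleted point.
On such an interval $J$, either $f$ is constant, or it is $(j,\kappa)$-regular for the least $j\in\{1,\dots,H\}$ with $|D_j|\le\kappa$, or it is \emph{$\kappa$-steep}: it is $C^{H+1}$, $D_0\ne0$, and $|D_i|>\kappa$ for $1\le i\le H$.
So it suffices to show, for fixed $J$, that no member is $\kappa$-steep on $J$ once $\kappa$ is large.

Suppose otherwise.
Definable choice gives a curve $q(u)$, $u\ge1$, such that $\phi(q(u),\cdot)$ is $u$-steep on $J$.

\emph{A field of germs.}
Let $t_0$ be the left endpoint of $J$.
Call a set $\{(u,t):t_0<t<t_0+\eta,\ u>\psi(t)\}$, with $\eta>0$ and $\psi$ continuous and definable, a \emph{region}.
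Any two regions contain a common one, and by cell decomposition every definable subset of $\R^2$ either contains a region or is disjoint from one.
By definable choice, the germs of definable functions along the regions form an elementary extension $F$ of $\Ranexp$.
The germs of functions of $u$ alone form an elementary substructure $F_0$.
Every germ is $C^1$ on a region, so $\partial=\partial/\partial t$ is a derivation of $F$, and it vanishes on $F_0$.
Every region contains a product $(u_0,\infty)\times J'$ with $J'$ a nondegenerate interval, so the mean value theorem gives, for $g\in F$ and positive $\alpha,\beta\in F_0$,
\begin{equation}\label{eq:mvt}
  |g|\le\alpha\ \text{ and }\ |\partial g|\ge\beta\quad\Longrightarrow\quad \beta/\alpha\text{ is bounded by a real number.}
\end{equation}
Regard $f=\phi(q(u),t)$ and the $D_i$ as elements of $F$.
For $1\le i<H$ we have $|1/D_i|\le1/u$ and $\partial(1/D_i)=-D_{i+1}/D_i$.
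Hence \eqref{eq:mvt} gives
\begin{equation}\label{eq:decreasing}
  |D_{i+1}|<\eps|D_i|\qquad\text{for every real }\eps>0\text{ and }1\le i<H.
\end{equation}

\emph{A differential subfield.}
On some region $f$ is given by one of the compositions from (E1).
Let $y_1,\dots,y_{p'}\in F$, $p'\le p$, be the results of its applications of $\exp$ and $\log$, in the order of evaluation.
Let $F_1$ be the closure of $F_0\cup\{t,y_1,\dots,y_{p'}\}$ under $\Ran$-definable functions; it contains $f$.

We claim that $\partial F_1\subseteq F_1$.
Suppose that $y=\psi(z)$ for an $\Ran$-definable $\psi$ and a tuple $z$ in $F_1$ with all $\partial z_i\in F_1$.
After discarding entries of $z$ that are $\Ran$-definable functions of the others, we may assume that $z$ lies in no $\Ran$-definable set with empty interior.
Then $z$ lies in an open cell on which $\psi$ is $C^1$, and the chain rule gives $\partial y\in F_1$.
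Each $y_i$ is the exponential or the logarithm of an $\Ran$-definable function of $t,y_1,\dots,y_{i-1}$ and elements of $F_0$.
So $\partial y_i\in F_1$ by induction on $i$, and the claim follows.
In particular all the $D_i$ lie in $F_1$.

\emph{The contradiction.}
The field $F_1$ is generated over $F_0$ by at most $p+1=H-2$ elements.
By (E2) there are integers $n_i$, not all zero, with $\prod_{i=1}^{H-1}D_i^{n_i}=cg$, where $c\in F_0$ and $\log|g|$ is bounded by a real number.
Taking logarithmic derivatives,
\[
  \partial\log|g|=\sum_{i=1}^{H-1}n_iD_{i+1}.
\]
By \eqref{eq:decreasing} the first nonzero term dominates this sum, so $\bigl|\partial\log|g|\bigr|\ge u/2$.
This contradicts \eqref{eq:mvt}.
\end{proof}

Now let $f$ be $(j,\kappa)$-regular on an interval $J$ of length $\ell\le1$, and put $h=\ell/(4j)$.
A \emph{code} of $f$ is a vector $(s_0,\dots,s_j)$ with
\begin{equation}\label{eq:lattice}
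  s_j\in\Z,\qquad s_i\in he^{s_{i+1}}\Z\quad(0\le i<j),
\end{equation}
for which there are $t_0,\dots,t_j\in J$, with $t_j$ the midpoint of $J$, such that $s_j\le f_j(t_j)<s_j+1$ and
\begin{equation}\label{eq:code}
  |t_i-t_{i+1}|\le h,\qquad f_i(t_i)=s_i,\qquad |s_i-f_i(t_{i+1})|\le he^{s_{i+1}}\qquad(0\le i<j).
\end{equation}
All the $t_i$ lie in the middle half of $J$, and
\begin{equation}\label{eq:slope}
  e^{s_{i+1}}\le|f_i'(t_{i+1})|\le e^{s_{i+1}+1}\qquad(0\le i<j).
\end{equation}
Call $f$ and $g$ \emph{$\delta$-interleaved} on $J$ if $f(t)\le g(t+\delta)$ and $g(t)\le f(t+\delta)$ whenever $t,t+\delta\in J$.

\begin{lemma}[Codes]\label{lem:codes}
Every $(j,\kappa)$-regular function on $J$ has a code.
If $0<\delta\le4^{-j}\ell/8$, then any set of pairwise $\delta$-interleaved $(j,\kappa)$-regular functions of one type has at most $N$ codes altogether, where $N$ depends only on $j,\kappa,\ell,\delta$.
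\end{lemma}

\begin{proof}
\emph{Existence.}
Put $s_j=\lfloor f_j(t_j)\rfloor$, and suppose that $s_{i+1}$ and $t_{i+1}$ have been chosen.
By \eqref{eq:slope} and monotonicity, $|f_i'|\ge e^{s_{i+1}}$ on one of the two intervals of length $h$ with endpoint $t_{i+1}$.
The image of that interval under $f_i$ contains a closed interval of length $he^{s_{i+1}}$ with endpoint $f_i(t_{i+1})$, and we take $s_i$ to be a multiple of $he^{s_{i+1}}$ in it.

\emph{Interleavings pass to the $f_i$.}
Let $f,g$ belong to the given set.
Put $\delta_i=4^i\delta$, $c_0=0$ and $c_{i+1}=\log(3+2c_i/\delta_i)$.
We claim that for $0\le i\le j$,
\begin{equation}\label{eq:close}
  [t-\delta_i,t+\delta_i]\subseteq J\quad\Longrightarrow\quad |f_i(t)-g_i(t')|\le c_i\ \text{ for some }t'\in[t-\delta_i,t+\delta_i].
\end{equation}
For $i=0$ this follows from $g(t-\delta)\le f(t)\le g(t+\delta)$ and continuity.
Assume it for some $i<j$, let $W=[t-4\delta_i,t+4\delta_i]\subseteq J$, and let $a$ and $b$ be the minimum and the maximum of $|g_i'|$ on $W$.
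Choose $\theta=\pm1$ so that $|f_i'|\ge|f_i'(t)|$ between $t$ and $t+\theta\delta_i$, and $|f_i'|\le|f_i'(t)|$ between $t$ and $t-3\theta\delta_i$.
Apply \eqref{eq:close} at these three points.
The points $t'$ obtained from $t$ and $t+\theta\delta_i$ are at most $3\delta_i$ apart, and those obtained from $t$ and $t-3\theta\delta_i$ are at least $\delta_i$ apart.
Therefore
\begin{align*}
  \delta_i|f_i'(t)|&\le|f_i(t+\theta\delta_i)-f_i(t)|\le3\delta_ib+2c_i,\\
  3\delta_i|f_i'(t)|&\ge|f_i(t)-f_i(t-3\theta\delta_i)|\ge\delta_ia-2c_i .
\end{align*}
Either $i=0$ and $c_i=0$, or both $b$ and $|f_i'(t)|$ are at least $1$.
In both cases $e^{-c_{i+1}}a\le|f_i'(t)|\le e^{c_{i+1}}b$.
Taking logarithms and using the continuity of $g_{i+1}$ on $W$ proves \eqref{eq:close} for $i+1$.

\emph{Counting.}
Let $(s_i)$ and $(s_i')$ be codes of $f$ and $g$, with times $t_i$ and $t_i'$.
By \eqref{eq:close} at the midpoint and $|g_j'|\le\kappa$, we have $|s_j-s_j'|\le1+c_j+\kappa$.
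So the last entry takes boundedly many values.

Suppose that $s_{i+1}=s_{i+1}'=\sigma$.
Let $J'$ be the first quarter of $J$ if the type makes $f_{i+1}$ and $g_{i+1}$ nondecreasing, and the last quarter otherwise.
By \eqref{eq:slope}, $|f_i'|\le e^{\sigma+1}$ between any point of $J'$ and $t_{i+1}$.
So every value of $f_i$ on $J'$ is within $e^{\sigma+1}$ of $f_i(t_{i+1})$, and likewise for $g_i$ and $t_{i+1}'$.
Since $\delta_i\le\ell/8$, \eqref{eq:close} at the midpoint of $J'$ gives a value of $f_i$ and a value of $g_i$ on $J'$ that differ by at most $c_i$.
Moreover $c_i\le c_ie^{\sigma+1}$, because $c_0=0$ and $1\le|f_i'(t_{i+1})|\le e^{\sigma+1}$ for $i\ge1$.
With \eqref{eq:code} this yields
\[
  |s_i-s_i'|\le(2+c_i)e^{\sigma+1}+2he^{\sigma}.
\]
Both numbers lie in $he^\sigma\Z$.
So each value of the entry $s_{i+1}$ allows boundedly many values of $s_i$, with a bound independent of $\sigma$, and the lemma follows.
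\end{proof}

\section{Tame covers}\label{sec:covers}

In this section $X\subseteq\Lambda\times\R^w$ is a tame space and $\cS$ is a uniformly tame collection of its subsets.
For $S\in\cS$ we write $B_S(x,t)=S\cap B(x,t)$.

\begin{lemma}[Slices]\label{lem:slices}
Let $\pi\colon X\to\R$ be the arctangent of one of the real coordinates.
There are constants $N,b$ and a uniformly tame collection $\mathcal A$ with the following property.
For all $S\in\cS$ and $r>0$, the set $S$ is the union of a family of sets $A_\alpha\in\mathcal A$ of $r$-multiplicity at most $N$, and for each $\alpha$ there is $s_\alpha\in\R$ with
\[
  A_\alpha\subseteq B\bigl(S\cap\pi^{-1}(s_\alpha),\,br\bigr).
\]
\end{lemma}

\begin{proof}
For $x\in S$, $R>0$ and $t\in[0,1]$, let $I_x(t)$ be the connected component of $\pi(B_S(x,(1+t)R))$ that contains $\pi(x)$.
Put
\[
  f_x^+(t)=\sup I_x(t),\qquad f_x^-(t)=-\inf I_x(t).
\]
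These functions are nondecreasing.
They are described by first-order formulas in tame data, so as $S$, $R$ and $x$ vary they stay in one definable family.
For the same reason the image under $\pi$ of any ball of any $S\in\cS$ has at most $M$ components, for some constant $M$.
Take $H,\kappa,L$ from Lemma~\ref{lem:regular} for this family, and put $\delta=4^{-H}/(8L)$, $R=r/\delta$ and $b=2/\delta$.

We use sets of two kinds, in which $J$ is one of the $L$ intervals of Lemma~\ref{lem:regular}.
\begin{enumerate}
\item[(a)] For each $J$ and $s\in\R$, take the set of $x\in S$ such that $f_x^+$ and $f_x^-$ are constant on $J$ and $I_x(t)$ has midpoint $s$ for $t\in J$. Put $s_\alpha=s$.
\item[(b)] For each $J$, each sign, each type with $j\le H$, and each vector $(s_0,\dots,s_j)$ satisfying \eqref{eq:lattice}, take the set of $x\in S$ such that $f_x^\pm$ is $(j,\kappa)$-regular of this type on $J$ and has this vector as a code. Put $s_\alpha=\pm s_0$.
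\end{enumerate}
Every $x\in S$ has an interval $J$ on which each of $f_x^+$ and $f_x^-$ is constant or regular, so these sets cover $S$ by Lemma~\ref{lem:codes}.
They belong to one uniformly tame collection: the arithmetic condition \eqref{eq:lattice} only selects which parameters are used, and all the other conditions are first-order.

If $x\in A_\alpha$ then $s_\alpha\in I_x(1)$.
This is clear in case (a).
In case (b), $f_x^\pm$ is strictly increasing on $J$ and takes the value $s_0$ at an interior point of $J$, so $\pm\pi(x)\le s_0<f_x^\pm(1)$.
Thus $x$ is within $2R=br$ of a point of $S\cap\pi^{-1}(s_\alpha)$.

It remains to bound the multiplicity.
Let $E\subseteq S$ have diameter at most $r$, and fix $z\in E$.
Divide $E$ into at most $M$ classes according to the component of $\pi(B_S(z,r))$ that contains $\pi(x)$.
Let $x,y$ lie in one class and let $0\le t\le1-\delta$.
The segment from $\pi(x)$ to $\pi(y)$ lies in $\pi(B_S(y,2r))$, and $2r\le R$.
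Also $I_x(t)\subseteq\pi(B_S(y,(1+t+\delta)R))$.
The union of the segment and $I_x(t)$ is connected and contains $\pi(y)$, so
\[
  I_x(t)\subseteq I_y(t+\delta).
\]
Hence $f_x^\pm$ and $f_y^\pm$ are $\delta$-interleaved.
Interleaved constants are equal, so a class meets at most one set of kind (a) for each $J$.
By Lemma~\ref{lem:codes} it meets boundedly many sets of kind (b) for each $J$, sign and type.
\end{proof}

\begin{proposition}[Tame covers]\label{prop:covers}
There are a constant $C\ge1$ and a uniformly tame collection $\cU$ such that, for all $S\in\cS$ and $r>0$, the set $S$ is the union of a family of members of $\cU$ that have diameter at most $Cr$ and $r$-multiplicity at most $C$.
\end{proposition}

\begin{proof}
We prove this by induction on $i=0,\dots,w$ for all uniformly tame collections on each of whose members the last $w-i$ real coordinates are constant.

For $i=0$, the distance takes at most $\nu$ values on $S$, where $\nu$ is the number of distinct functions by which $\rho$ is given on pairs of sheets.
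So for some $l\le\nu$ it takes no value in $(2^lr,2^{l+1}r]$.
Then $\rho\le2^lr$ is an equivalence relation on $S$.
Its classes are balls of diameter at most $2^\nu r$, and they have $r$-multiplicity at most $1$.

For $i\ge1$, apply Lemma~\ref{lem:slices} to the $i$-th coordinate.
The slices $S\cap\pi^{-1}(s)$ form a uniformly tame collection to which the inductive hypothesis applies, with some constant $C'$.
Cover $S\cap\pi^{-1}(s_\alpha)$ by sets $U_{\alpha\beta}$ accordingly, at the scale $r'=(2b+1)r$.
The sets
\[
  A_\alpha\cap B(U_{\alpha\beta},br)
\]
belong to one uniformly tame collection, have union $S$, and have diameter at most $C'r'+2br$.
A set $E$ of diameter at most $r$ meets at most $N$ of the $A_\alpha$.
For each $\alpha$, the set $B(E,br)$ has diameter at most $r'$ and so meets at most $C'$ of the $U_{\alpha\beta}$.
The $r$-multiplicity is therefore at most $NC'$.
\end{proof}

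\noindent This already shows that the Assouad--Nagata dimension is finite.
The tameness of the covering sets is what allows us to lower the bound to $\dim X$.

\section{The parameter count}\label{sec:count}

Call $x\in S$ \emph{quiet} on an interval $[a,b]$ if the inclusion $B_S(x,s)\subseteq B_S(x,t)$ induces a bijection on connected components for all $a\le s\le t\le b$.
Quiet points play the role of the modules with well separated grades in~\cite{MMV}.
The following lemma is the usual interleaving argument for persistent components.

\begin{lemma}[Lifting]\label{lem:lifting}
Let $0<r\le t\le T$, let $x,y\in S$ be quiet on $[r,4T]$ with $\rho(x,y)\le T$, and let $G$ be a connected component of $B_S(x,3T)$.
Then $G\cap B(y,t)$ is nonempty and connected.
\end{lemma}

\begin{proof}
Consider the inclusions
\[
  B_S(x,T)\subseteq B_S(y,2T)\subseteq B_S(x,3T)\subseteq B_S(y,4T).
\]
The composite of the first two and the composite of the last two are bijective on components, so the middle one is too.
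So is $B_S(y,t)\subseteq B_S(y,2T)$.
Hence exactly one component of $B_S(y,t)$ lies in $G$, and the others are disjoint from $G$.
\end{proof}

\begin{theorem}[Parameter count]\label{thm:main}
Let $X$ be a tame space, and let $\cS$ be a uniformly tame collection of subsets of dimension at most $K$.
There is $c$ such that $S\in\cC_K(r,cr)$ for all $S\in\cS$ and all $r>0$.
In particular
\[
  \asdim X\le\dAN X\le\dim X .
\]
\end{theorem}

\begin{proof}
We argue by induction on $K$, the case $K=-1$ being trivial.

\emph{The constants.}
Take $C$ and $\cU$ from Proposition~\ref{prop:covers}.
Let $\mathcal Z$ consist of the sets
\[
  Z(G,U,r)=B(U,4r)\cap\bd_G\bigl(G\cap B(U,r)\bigr),
\]
where $U\in\cU$, $r>0$, $G$ is a connected component of a ball of a member of $\cS$, and $\bd_G$ is the boundary relative to $G$.
Each such $G$ lies in one sheet and belongs to a fixed definable family, so $\mathcal Z$ is uniformly tame.
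For definable $P\subseteq G$ and $P'=G\setminus P$, the set $\bd_GP$ lies in $(\overline P\setminus P)\cup(\overline{P'}\setminus P')$.
So the members of $\mathcal Z$ have dimension at most $K-1$.

By induction there is $c_0$ with $Z\in\cC_{K-1}(r,c_0r)$ for all $Z\in\mathcal Z$ and $r>0$.
Let $c_1$ be the constant of Lemma~\ref{lem:unions}(3) for $c_0$ and multiplicity $C$.
For $r>0$ put
\[
  R=(5c_1+8)r,\qquad T=CR+3r,\qquad \Omega=4T/r .
\]
The number $\Omega$ depends only on $\cS$.
Fix $S\in\cS$, and let $Y(r)$ be the set of points of $S$ that are quiet on $[r,\Omega r]$.

\emph{The quiet part.}
We claim that
\begin{equation}\label{eq:quiet}
  Y(r)\in\cC_K(r,\Omega r).
\end{equation}
Cover $S$ at scale $R$ by Proposition~\ref{prop:covers}, and let $U_\alpha$ be the members that meet $Y(r)$.
Choose $x_\alpha\in U_\alpha\cap Y(r)$ and a component $G_\alpha$ of $B_S(x_\alpha,3T)$, and put
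\[
  P_\alpha=G_\alpha\cap B(U_\alpha,r),\qquad Z_\alpha=Z(G_\alpha,U_\alpha,r),\qquad W=B\Bigl(\bigcup_\alpha Z_\alpha,\,2r\Bigr).
\]
Since $Z_\alpha\subseteq B(U_\alpha,4r)$, the family $(Z_\alpha)$ has $5c_1r$-multiplicity at most $C$.
By Lemma~\ref{lem:unions}(3) its union lies in $\cC_{K-1}(5r,5c_1r)$, and by Lemma~\ref{lem:unions}(2)
\[
  W\in\cC_{K-1}(r,\,5c_1r+4r).
\]

We give $Y(r)\setminus W$ one further color.
Let $y_0,\dots,y_l$ be an $r$-chain in this set, with $y_0\in U_\alpha$.
We show by induction on $i$ that $B(y_i,r)$ meets $P_\alpha$.
For $i=0$, this ball meets $G_\alpha$ by Lemma~\ref{lem:lifting}, and it lies in $B(U_\alpha,r)$.
Suppose that $B(y_i,r)$ meets $P_\alpha$.
Then $y_i\in B(U_\alpha,2r)$, so both $y_i$ and $y_{i+1}$ are within $T$ of $x_\alpha$.
By Lemma~\ref{lem:lifting} the set
\[
  \Gamma=G_\alpha\cap B(y_i,2r)
\]
is connected.
It lies in $B(U_\alpha,4r)$, and it misses $Z_\alpha$ because $y_i\notin W$; so it misses the boundary of $P_\alpha$ in $G_\alpha$.
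As it meets $P_\alpha$, it is contained in $P_\alpha$.
Finally, $\Gamma$ contains $G_\alpha\cap B(y_{i+1},r)$, which is nonempty by Lemma~\ref{lem:lifting}.
This completes the induction on $i$.
The chain thus stays in $B(U_\alpha,2r)$, and its ends are within $CR+2r$.
Both $CR+2r$ and $5c_1r+4r$ are at most $\Omega r$, which proves \eqref{eq:quiet}.

\emph{All points.}
For $x\in S$, the sheets of the balls $B_S(x,t)$ form boundedly many distinct increasing families in $t$, all drawn from one definable family.
By Lemma~\ref{lem:critical} there is $M$, depending only on $\cS$, such that each $x$ is quiet on every compact interval that avoids a set of at most $M$ radii.
Put $r_i=(\Omega+4)^ir$.
The intervals $[r_i,\Omega r_i]$ are disjoint, so
\[
  S=Y(r_0)\cup\dots\cup Y(r_M).
\]
Since $(\Omega+2)r_i+2r\le r_{i+1}$, \eqref{eq:quiet} and Lemma~\ref{lem:unions}(1) give $Y(r_0)\cup\dots\cup Y(r_i)\in\cC_K(r,(\Omega+2)r_i)$ by induction on $i$.
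So $c=(\Omega+2)(\Omega+4)^M$ works.
\end{proof}

\noindent The constant is uniform in any definable family of spaces, as one sees by placing the members at infinite distance from one another.

For the reverse inequalities, call a map $[0,1]^K\to X$ a \emph{$K$-cube} if it is continuous for $\rho$ and sends distinct points to points at positive distance.
Say that $X$ has \emph{dilations} if for every $t>0$ some map $X\to X$ multiplies all distances by $t$.

\begin{proposition}[Equality]\label{prop:equality}
If $X$ contains a $K$-cube, then $\dAN X\ge K$.
A definable set with a separable definable metric contains a cube of its own dimension.
If $X$ has dilations, then $\asdim X=\dAN X$.
\end{proposition}

\begin{proof}
A cube is a topological embedding, by compactness, and the topological dimension is at most the Assouad--Nagata dimension~\cite[\S2]{LS}.
By Walsberg's theorem~\cite{Walsberg}, applied to $\min(\rho,1)$, a separable definable metric space is definably homeomorphic to a definable set with its Euclidean topology; that set has the same dimension and contains a cell of this dimension.
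Finally, if $X\in\cC_K(1,D)$, pulling the coloring back by a dilation of ratio $1/r$ gives $X\in\cC_K(r,Dr)$.
\end{proof}

\begin{corollary}[Embeddings]\label{cor:embed}
Let $X'$ be a class at finite distance in a tame space, and let $0<\alpha<1$.
There are a map $\Phi$ from $X'$ to a Hilbert space and a constant $A$ such that
\[
  A^{-1}\rho(x,y)^\alpha\le\norm{\Phi(x)-\Phi(y)}\le A\,\rho(x,y)^\alpha\qquad(x,y\in X').
\]
\end{corollary}

\begin{proof}
This is Assouad's construction~\cite{Assouad}; compare~\cite{NS,MMV2}.
For $i\in\Z$ take a coloring that witnesses $X'\in\cC_K(2^i,c2^i)$, and put $\varphi_i(x)=(\max\{0,2^{i-1}-\rho(x,U)\})_U$, where $U$ runs over the monochromatic $2^i$-components.
At most $K+1$ coordinates are nonzero, so $\norm{\varphi_i(x)-\varphi_i(y)}\le\sqrt{2K+2}\,\min\{\rho(x,y),2^i\}$.
The same norm is at least $2^{i-1}$ when $\rho(x,y)\ge(c+1)2^i$.
Fix $x_0\in X'$ and take $\Phi=\bigoplus_i2^{i(\alpha-1)}(\varphi_i-\varphi_i(x_0))$.
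Summing two geometric series gives the upper bound, and a single term gives the lower bound.
\end{proof}

\noindent The exponent $\alpha=1$ is impossible in general: the Kor\'anyi metric on the Heisenberg group is semialgebraic and has no bi-Lipschitz embedding into Hilbert space~\cite{LN}.
By~\cite{LS}, Theorem~\ref{thm:main} also gives a bi-Lipschitz embedding of $(X',\rho^\alpha)$ into a product of $\dim X+1$ metric trees for small $\alpha$, and it shows that Lipschitz maps from subsets of $X'$ to Banach spaces extend to $X'$ with a bounded loss in the constant.

\section{Persistence modules}\label{sec:modules}

We follow the conventions of~\cite{MMV,BL}, over an arbitrary field $k$.
A presentation consists of a matrix $A$ over $k$ and a list $\gamma$ of generator grades $g_i\in\R^d$ and relation grades $h_j\in\R^d$, with $g_i\le h_j$ whenever $A_{ij}\ne0$.
The interleaving distance $\di$ is the infimum of the $\eps$ for which there are morphisms in both directions, raising grades by $\eps\one=(\eps,\dots,\eps)$, whose composites are the structure maps.
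The matching distance $\dM$ is the supremum of the bottleneck distances between the restrictions to the lines $t\mapsto tv+b$ with $\min_lv_l=1$.
We have $\dM\le\di$~\cite{Landi}, and two presentations with the same matrix satisfy $\di\le\norm{\gamma-\gamma'}_\infty$~\cite[Lemma~2.1]{MMV}.

Let $\Lambda$ be the set of matrices with at most $n$ rows and $m$ columns.
Let $X\subseteq\Lambda\times\R^{d(n+m)}$ be the set of presentations $(A,\gamma)$, with short lists padded by zeros.
Its set of cokernels is $\Mdnm$.

\begin{lemma}[Finitely many formulas]\label{lem:formulas}
The set $X$ is a tame space under $\di$ and under $\dM$.
\end{lemma}

\begin{proof}
A sheet depends only on the size and the zero pattern of the matrix, so $X$ is tame.
Write $A_j$ for the columns of $A$ and $e_i$ for the standard basis vectors.
The cokernels of $(A,\gamma)$ and $(A',\gamma')$ are $\eps$-interleaved exactly when there are matrices $U,V$ such that
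\begin{gather*}
  U_{i'i}=0\ \text{ unless }g'_{i'}\le g_i+\eps\one,\qquad
  UA_j\in\operatorname{span}\{A'_{j'}:h'_{j'}\le h_j+\eps\one\},\\
  VUe_i-e_i\in\operatorname{span}\{A_j:h_j\le g_i+2\eps\one\},
\end{gather*}
and the same conditions hold with the roles exchanged.
For fixed $A,A'$, solvability is a Boolean function of a fixed finite list of linear inequalities in $(\gamma,\gamma',\eps)$.
There are only finitely many such Boolean functions, so $\di$ is tame.

The restriction to the line $tv+b$ has the same matrix, with each grade $g$ replaced by $\max_l(g_l-b_l)/v_l$.
In one parameter the bottleneck distance equals $\di$~\cite{Lesnick}.
By the case $d=1$, the bottleneck distance on the line is a tame function of the two presentations and of $(v,b)$, and its supremum over $(v,b)$ is tame.
\end{proof}

\begin{theorem}[Bounded presentations]\label{thm:modules}
Let $Q\subseteq\R^{d(n+m)}$ be definable.
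Under $\di$ and under $\dM$, the modules with a presentation in $X\cap(\Lambda\times Q)$ have Assouad--Nagata dimension at most $\dim Q$.
For $n\ge1$, $m\ge0$ and $d\ge2$, the asymptotic and Assouad--Nagata dimensions of $\Mdnm$ under either distance equal $d(n+m)$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:formulas} and Theorem~\ref{thm:main}.
Scaling the grades gives dilations, so it remains to find a $d(n+m)$-cube.

As in~\cite{MMV}, let $M$ be the sum of the free modules at $g_1,\dots,g_{n-1}$ and a cyclic module generated at $g_n$ and killed at an antichain $h_1,\dots,h_m\ge g_n$.
Choose the grades so that, for each $l$, their $l$-th coordinates are pairwise distinct, and let $\gamma$ vary in a cube so small that the order of these coordinates is fixed.
The module depends continuously on $\gamma$ for both distances.
A number $c$ is the $l$-th coordinate of a grade exactly when $\dim M(x)\ne\dim M(x-\eps e_l)$ for some $x$ with $x_l=c$ and all small $\eps>0$; for one direction, take $x$ to be the grade itself.
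So the function $\dim M$ determines $\gamma$ within the cube.
Finitely presented modules at matching distance $0$ have the same barcode on every line, hence the same function $\dim M$.
Distinct points of the cube are therefore at positive distance, and Proposition~\ref{prop:equality} applies.
\end{proof}

\noindent For $\di$, and for $\dM$ with $d=2$, the value $d(n+m)$ is due to Majhi, Mitra and Virk~\cite{MMV}.
The continuous moduli that they exhibit over infinite fields live in the labels, which explains why these moduli do not contribute.

\begin{corollary}[Point clouds]\label{cor:clouds}
Assign to each $p\in(\R^D)^N$ a $d$-parameter filtration of a fixed finite simplicial complex.
Suppose that each simplex is present on a finite union of closed orthants, and that the coordinates of their corners are among $\psi_1(p),\dots,\psi_s(p)$ for fixed definable functions $\psi_i$.
Then the homology modules, in any degree, form a space of Assouad--Nagata dimension at most $ND$ under $\di$ and under $\dM$.
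\end{corollary}

\begin{proof}
The module is determined by its restriction to the grid $\{\psi_1(p),\dots,\psi_s(p)\}^d$, where its dimensions are bounded by the number of simplices.
So it has a presentation of bounded size with all grades in this grid.
The lists of grades lie in a finite union of definable images of $\R^{ND}$, which we take as $Q$.
\end{proof}

\noindent The corollary covers the \v Cech and Rips filtrations, the degree-Rips bifiltration, and the Rips bifiltration by a Gaussian kernel density estimate.
In $\R^3$ a \v Cech barcode can have a number of bars quadratic in $N$~\cite{EP}, so counting grades gives only a quadratic bound, while the corollary gives $3N$.

Under the matching distance no presentation is needed.
A \emph{definable family of filtrations} over a definable set $P$ is a definable family $F_p(x)$, $p\in P$, $x\in\R^d$, with $F_p(x)\subseteq F_p(y)$ for $x\le y$.

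\begin{theorem}[Definable filtrations]\label{thm:filtrations}
For every definable family of filtrations over $P$ and every degree $q$, the modules $H_q(F_p;k)$, $p\in P$, form a space of Assouad--Nagata dimension at most $\dim P$ under $\dM$.
\end{theorem}

\begin{proof}
Apply Hardt's theorem to the pairs $(F_p(y),F_p(x))$.
It shows that the rank of $H_q(F_p(x))\to H_q(F_p(y))$ is a bounded definable function of $(p,x,y)$, definable sets having finite-dimensional homology.
By Lemma~\ref{lem:critical}, the restriction to a line is constant on the intervals complementary to a finite set $E$ of bounded size, definable in $p$ and the line.
So its bars are boundedly many and have their finite endpoints in $E$.
Their multiplicities are obtained by inclusion--exclusion from the ranks between the points of $E$ and one point of each complementary interval.
The bottleneck distance between two such barcodes is a minimum over boundedly many matchings, so it is definable, and so is its supremum over all lines.
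Thus $\dM$ pulls back to a definable pseudometric on $P$, and Theorem~\ref{thm:main} applies.
\end{proof}

\noindent An example is the family of sublevel filtrations of all polynomial maps of bounded degree from a fixed semialgebraic set to $\R^d$.
These modules need not be finitely presented: for the inclusion of the circle in $\R^2$, the module $H_0$ has a generator at every point of an arc.

\section{Spaces of shapes}\label{sec:shapes}

The bottleneck and Wasserstein distances between diagrams with at most $n$ points, and the Gromov--Hausdorff distance between spaces with at most $n$ points, are minima of finitely many definable functions.
So Theorem~\ref{thm:main} contains the upper bounds of~\cite{MV,Zava}, with linear control at all scales.
We add three further cases.

\begin{corollary}[Curves, measures and varieties]\label{cor:shapes}
Let $n,D\ge2$.
\begin{enumerate}
\item Polygonal curves in $\R^D$ with at most $n$ vertices, under the Fr\'echet distance, have asymptotic and Assouad--Nagata dimension $nD$.
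\item Metric measure spaces with at most $n$ points, under the Gromov--Wasserstein distance of any order $1\le p<\infty$, have asymptotic and Assouad--Nagata dimension $\binom n2+n-1$.
\item The nonempty zero sets of nonzero real polynomials of degree at most $a$ on $\R^D$, under the Hausdorff distance, have Assouad--Nagata dimension at most $\binom{D+a}{a}-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Parametrize the curves by $[1,n]$, affinely between integers.
By Alt and Godau~\cite{AG}, two curves are within $\eps$ exactly when a monotone path joins $(1,1)$ to $(n,n)$ through pairs of parameters whose points are within $\eps$.
These pairs form a convex set in each unit square, so the path can be taken polygonal with at most $2n$ vertices.
The distance is therefore semialgebraic on $\R^{nD}$.
It is continuous in the vertices, and a curve with no three consecutive vertices collinear determines its list of $n$ vertices.
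This gives an $nD$-cube, and scaling gives dilations.

(2) A space is a distance matrix $(a_{ij})$ together with a probability vector, and these data form a semialgebraic set of the stated dimension.
Up to a constant factor, the distance is the minimum of $\bigl(\sum|a_{ij}-a'_{i'j'}|^p\mu_{ii'}\mu_{jj'}\bigr)^{1/p}$ over the couplings $\mu$, so it is definable.
It is continuous in the data, and for spaces with positive weights it vanishes only between isomorphic spaces~\cite{Memoli}.
Near a metric with strict triangle inequalities and pairwise distinct positive weights, an isomorphism must preserve the indices of the points.
This gives a cube of full dimension, and scaling the distances gives dilations.

(3) The Hausdorff distance is a semialgebraic function of the two coefficient vectors, which may be taken on the unit sphere.
\end{proof}

\section{Discussion}\label{sec:disc}

The agreement between asymptotic dimension and number of parameters, found case by case in~\cite{MV,Zava,MMV}, has a common cause in the tameness of the distance.
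For a new space of objects of bounded complexity, the upper bound and the embedding into Hilbert space now reduce to writing the distance as a formula.

Three questions remain.
First, our constants are not explicit, unlike those obtainable from the direct arguments of~\cite{MMV}; it would be useful to bound them in terms of the degrees of a semialgebraic distance.
Second, every step except Lemma~\ref{lem:regular} is valid in any o-minimal expansion of $\Ranexp$, and we have not proved the theorem in that generality.
Third, Theorem~\ref{thm:filtrations} concerns only the matching distance.
We have no proof that the interleaving distance is definable on a definable family of filtrations, and its dimension there is left open.

\end{document}
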